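\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Hexagonal tilings and homotopy 4-balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{4-manifolds, pseudoconvex domains, Schoenflies problem}

\begin{abstract}
A theorem of Lambert-Cole says that every homotopy 4-ball in $\CC^2$ is diffeomorphic to a union of three pseudoconvex domains. The original argument passes through Stein trisections and filling by holomorphic disks. We give a short proof that needs only basic properties of plurisubharmonic functions. The new embedding is defined by one explicit inequality, and the three pieces come from the 3-coloring of the hexagonal tiling of the plane. The proof applies to every smoothly bounded compact domain in $\CC^2$.
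\end{abstract}

\maketitle

\section{Introduction}

A smoothly embedded 3-sphere in $\CC^2$ encloses a compact, contractible 4-manifold, a {\it homotopy 4-ball}. The smooth Schoenflies conjecture predicts that this manifold is always diffeomorphic to $B^4$. By work of Gromov \cite{Gromov} and Eliashberg \cite{Eli-filling}, the prediction is correct when the ball is {\it pseudoconvex}, that is, when its interior has a continuous plurisubharmonic exhaustion function. It is therefore natural to ask how near to pseudoconvex an arbitrary ball can be brought by changing its embedding. Lambert-Cole gave the following answer.

\begin{theorem}[{\cite[Theorem 1.2]{LC}}]
\label{thrm:LC}
If $B \subset \CC^2$ is a homotopy 4-ball bounded by a smoothly embedded $S^3$, then $B$ is diffeomorphic to a domain $Z = Z_1 \cup Z_2 \cup Z_3$ in which $Z_1$, $Z_2$ and $Z_3$ are pseudoconvex domains.
\end{theorem}

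As in \cite{LC}, the domains are compact and may have corners, and diffeomorphism types are taken after rounding the corners (see Section \ref{sub:corners}).

The purpose of this paper is to give an elementary proof of Theorem \ref{thrm:LC}. The topology of $B$ plays no role in it, so we obtain a more general statement.

\begin{theorem}
\label{thrm:main}
Let $B \subset \CC^2$ be any compact, connected domain with smooth boundary. There are compact, connected, pseudoconvex domains $Z_1,Z_2,Z_3 \subset B$ whose union $Z$ is a domain diffeomorphic to $B$. Moreover, once its corners are rounded, $Z$ is ambient isotopic to $B$.
\end{theorem}

The argument in \cite{LC} builds Stein trisections of $B^4$ by holomorphic branched coverings and makes them reducible along $\del B$ by stabilization \cite{GK}. It then fills three 2-spheres by holomorphic disks \cite{BK}, identifies the resulting sectors through the classification of Stein fillings of $\#_k S^1 \times S^2$ \cite{CE}, and recovers $B$ from the theorem of Laudenbach and Po\'enaru \cite{LP}. We use none of these results. Apart from routine differential topology, our inputs are the three textbook facts listed in Section \ref{sub:facts}.

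\subsection{Hexagonal decompositions}

Write $B = \{\rho \leq 0\}$, let $\pi: \CC^2 \rightarrow \RR^2$ take real parts, and let $\Lambda \subset \RR^2$ be a fine triangular lattice. Up to a generic choice of level, our domain is
\[ Z = \{ \rho + C \dist(\pi,\Lambda)^2 \leq 0 \}. \]
The added term is strictly plurisubharmonic over each hexagonal Voronoi cell of $\Lambda$. For large $C$, this makes the part of $Z$ over each hexagon pseudoconvex. On the other hand, the slope of the added term tends to zero with the mesh of $\Lambda$, so $\del Z$ is a graph over $\del B$. Finally, the hexagons can be given three colors so that those of one color are disjoint. This divides $Z$ into three nonoverlapping pseudoconvex sets, which may be disconnected.

Pulling back a planar decomposition by $\pi$ is an idea from \cite[Section 3.1]{LC}, where three wedges give the basic Stein trisection of $B^4$. Our tiling repeats that picture at every vertex. Taking a minimum of quadratic perturbations is a familiar device from the theory of semiconcave functions.

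\subsection{Joining the pieces}

To make each color connected, we join its components by a polygonal path inside $Z$ and thicken the result. Coloring small cells and then joining those of each color is a classical way to produce covers with few members. Rudyak and Schlenk \cite{RS} use it for Darboux charts.

The thickening rests on the fact that adding a segment to a Stein compact gives a Stein compact (Lemma \ref{lemma:segment}). Results of this kind are well known \cite{Stolzenberg,Eli-handles,DF,Forstneric}, and we claim no novelty for the lemma. We include a direct proof, which borrows the logarithmic pole along a complex curve from \cite{Demailly,DF}.

The construction in \cite{LC} also equips its domain with a relative trisection, whose spine enters the Shilov boundary criterion \cite[Theorem 1.4]{LC}. That structure is not part of Theorem \ref{thrm:LC}, and we do not recover it. Our connected pieces overlap, and our nonoverlapping pieces need not be connected.

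\section{Pseudoconvex domains}

In this section we fix conventions and prove the lemma on segments.

\subsection{Domains with corners}
\label{sub:corners}

\begin{definition}
A {\it compact domain} is a compact, connected set $X \subset \CC^2$ that near each boundary point has one of the forms
\[ \{\max(u_1,\dots,u_k) \leq 0\} \qquad \text{or} \qquad \{\min(u_1,\dots,u_k) \leq 0\}, \]
where the $u_i$ are smooth, vanish at that point, and have independent differentials. It is {\it pseudoconvex} if its interior is pseudoconvex.
\end{definition}

Such an $X$ is a connected topological manifold with boundary, so its interior is connected and dense. Its corners are {\it rounded} in the usual way: choose a vector field that points outward through every face, and push $\del X$ along the flow lines to a smooth hypersurface transverse to the field. Up to isotopy, the result does not depend on the choices.

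\begin{remark}
The corners of $Z$ are intrinsic to Theorem \ref{thrm:LC}. If $\del Z$ were smooth, then near each point of a dense subset it would coincide with a smooth face of some $Z_{\lambda}$. Its Levi form would be nonnegative everywhere, and $Z$ itself would be pseudoconvex.
\end{remark}

\subsection{Stein compacts}
\label{sub:facts}

An open set, connected or not, is called pseudoconvex if it has a continuous plurisubharmonic exhaustion function. This property passes to components and to finite disjoint unions. We need the following facts \cite[Section 2.6]{Hormander}.

\begin{enumerate}
\item[(P1)] Convex open sets and products of two planar open sets are pseudoconvex. If $V$ is pseudoconvex and $g$ is continuous and plurisubharmonic on $V$, then $\{x \in V : g(x) < 0\}$ is pseudoconvex.
\item[(P2)] An open set $V$ is pseudoconvex if every point of $\del V$ has an open neighborhood whose intersection with $V$ is pseudoconvex.
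\item[(P3)] A pseudoconvex open set has a smooth, strictly plurisubharmonic exhaustion function.
\end{enumerate}

\begin{definition}
A compact set $K \subset \CC^2$ is a {\it Stein compact} if every neighborhood of $K$ contains a pseudoconvex open neighborhood of $K$.
\end{definition}

\subsection{Attaching segments}

\begin{lemma}
\label{lemma:segment}
If $K \subset \CC^2$ is a Stein compact and $\gamma \subset \CC^2$ is a compact real line segment, then $K \cup \gamma$ is a Stein compact.
\end{lemma}

\begin{proof}
Let $O$ be a bounded open neighborhood of $K \cup \gamma$. Choose complex affine coordinates $(z,w)$ such that $\operatorname{Im} z = w = 0$ on $\gamma$ and $|w| < 1$ on $O$.

We first find a function that is strictly plurisubharmonic near both $K$ and $\gamma$. Take a pseudoconvex open set between $K$ and $O$, and an exhaustion function for it as in (P3) that is negative on $K$. Flattening this function above the level $4$ and extending it by a constant gives a smooth $v: \CC^2 \rightarrow \RR$. The set $\{v \leq 3\}$ is compact in $O$, and $v$ is strictly plurisubharmonic near it. Let $\chi: \CC^2 \rightarrow [0,1]$ be smooth, equal to $0$ on $\{v \leq 2\}$ and to $1$ on $\{v \geq 3\}$. For $M > 0$, put
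\[ u = v + M \chi q, \qquad \text{where } q = (\operatorname{Im} z)^2 + |w|^2. \]
The function $q$ is strictly plurisubharmonic, and both $q$ and $dq$ vanish on $\gamma$. So at points of $\gamma$ we have
\[ i\del\bar\del u = i\del\bar\del v + M \chi \, i\del\bar\del q. \]
This is positive where $v \leq 3$, and for large $M$ it is positive on the rest of $\gamma$ too. The compact set $K' = \{u \leq 1\}$ equals $\{v \leq 1\}$, and $u = v$ near it. After shrinking $O$ around $K' \cup \gamma$, we may therefore assume that $u$ is strictly plurisubharmonic on $O$.

Next, choose an open set $G \subset \CC$ and a disk $\Delta \subset \CC$ centered at $0$ such that $R = G \times \Delta$ contains $(K' \cup \gamma) \cap \{w = 0\}$ and has closure in $O$. The compact set $K' \setminus R$ misses $\{w = 0\}$, so there is an $N > 0$ with $|w| > e^{-N}$ on $K' \setminus R$. Define
\[ E = \{u < 1\} \cup R, \qquad g = |w|e^{Nu} - 1, \qquad W = E \cap \{g < 0\}. \]
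Then $K \cup \gamma \subset W$ and $\overline{W} \subset O$. The function $g$ is continuous, and it is plurisubharmonic on $O$ because $\log|w| + Nu$ is.

It remains to check (P2) at a point $x \in \del W$. If $x \in E$, then $W$ meets a small ball around $x$ in the set where $g < 0$, and (P1) applies. If $x \notin E$, then $x \notin R$ and $u(x) \geq 1$. Since $g(x) \leq 0$, we get $|w(x)| \leq e^{-N}$, and so $x \notin K'$ by the choice of $N$. Hence $W$ agrees near $x$ with $R \cap \{g < 0\}$, and (P1) applies again. Thus $W$ is pseudoconvex.
\end{proof}

\section{Hexagonal decompositions}
\label{sec:hex}

From now on, $B \subset \CC^2$ is a compact domain with smooth boundary $S$. This section constructs $Z$ and divides it into three nonoverlapping parts.

\begin{theorem}
\label{thrm:hex}
There is a compact domain $Z \subset B$, ambient isotopic to $B$ after rounding corners, and a decomposition $Z = K_1 \cup K_2 \cup K_3$ such that
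\begin{enumerate}
\item the interiors of $K_1,K_2,K_3$ are pairwise disjoint,
\item each $K_{\lambda}$ is a finite disjoint union of pseudoconvex compact domains, and
\item each $K_{\lambda}$ is a Stein compact.
\end{enumerate}
\end{theorem}

\subsection{Setup}

Fix a two-sided collar $S \times [-1,1] \subset \CC^2$ with coordinate $t$, meeting $B$ in $\{t \leq 0\}$. Extend $t$ to a smooth function $\rho: \CC^2 \rightarrow \RR$ that, off the collar, is less than $-1$ in $B$ and greater than $1$ outside $B$. Let
\[ \pi(z_1,z_2) = (\operatorname{Re} z_1, \operatorname{Re} z_2), \]
and let $\mu$ be an upper bound for $|\del_t \pi|$ on the collar.

The function $|\pi|^2$ is strictly plurisubharmonic. We can therefore fix an open round ball $\Omega \supset B$ and a constant $C > 0$ such that $\rho + C|\pi|^2$ is strictly plurisubharmonic on $\Omega$. Then choose $\epsilon > 0$ with
\begin{equation}
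\label{eq:eps}
2C\epsilon^2 < 1 \qquad \text{and} \qquad 2C\mu\epsilon < 1.
\end{equation}
Let $s \in (0,\frac12)$ be a constant, to be fixed in Section \ref{sub:colors}. For $a \in \RR^2$, define
\[ \phi_a = \rho + s + C|\pi - a|^2. \]
This differs from $\rho + C|\pi|^2$ by an affine function, so every $\phi_a$ is strictly plurisubharmonic on $\Omega$.

\subsection{Perturbing the boundary}

\begin{lemma}
\label{lemma:graph}
Let $A \subset \RR^2$ be a closed discrete set that comes within distance $\epsilon$ of every point, and let
\[ f_A = \min_{a \in A} \phi_a = \rho + s + C\dist(\pi,A)^2. \]
\begin{enumerate}
\item At each point of the collar, every $\phi_a$ that attains the minimum satisfies $\del_t \phi_a > 0$.
\item The set $\{f_A = 0\}$ is the graph $\{t = h\}$ of a continuous function $h: S \rightarrow (-1,0)$, and $\{f_A \leq 0\}$ is obtained from $B$ by deleting $\{h < t \leq 0\}$.
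\item The set $\{f_A \leq 0\}$ is homeomorphic to $B$, and its interior is the connected set $\{f_A < 0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\phi_a$ attains the minimum at a point of the collar, then $|\pi - a| \leq \epsilon$ there. Hence $\del_t \phi_a \geq 1 - 2C\mu\epsilon > 0$, which is (1).

Near any point, $f_A$ is the minimum of the finitely many $\phi_a$ that attain the minimum at that point. By (1), $f_A$ is strictly increasing in $t$ on the collar. By \eqref{eq:eps} we have $\rho < f_A < \rho + 1$, so $f_A$ is negative where $\rho \leq -1$ and positive where $\rho \geq 0$. Its zero set is thus the graph of a function $h: S \rightarrow (-1,0)$, which is continuous because the graph is compact. This proves (2). Sliding along the collar lines gives (3).
\end{proof}

\subsection{Three colors}
\label{sub:colors}

Let $e_1 = (\epsilon,0)$ and $e_2 = (-\frac12\epsilon,\frac{\sqrt3}{2}\epsilon)$. For $\lambda = 1,2,3$, set
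\[ \Lambda = \ZZ e_1 + \ZZ e_2, \qquad \Lambda_{\lambda} = \{ me_1 + ne_2 \in \Lambda : m + n \equiv \lambda \bmod 3\}. \]
The Voronoi cells of $\Lambda$ are closed regular hexagons $H_a$, $a \in \Lambda$, of circumradius $\epsilon/\sqrt3$. Each $\Lambda_{\lambda}$ is a translate of a triangular lattice of spacing $\sqrt3\,\epsilon$, so it comes within distance $\epsilon$ of every point. Lemma \ref{lemma:graph} therefore applies to $f = f_{\Lambda}$ and to each $f_{\lambda} = f_{\Lambda_{\lambda}}$.

Let $D_a \supset H_a$ be the open disk of radius $\frac{\sqrt3}{2}\epsilon$ about $a$. The disks $D_a$ with $a \in \Lambda_{\lambda}$ are pairwise disjoint, and for such $a$ we have
\begin{equation}
\label{eq:local}
f = \phi_a \ \text{ on } \pi^{-1}(H_a), \qquad f_{\lambda} = \phi_a \ \text{ on } \pi^{-1}(D_a).
\end{equation}

If $e$ is a vertex, open edge or open hexagon of the tiling, then $f$ restricts to a smooth function on $\pi^{-1}(e)$. By Sard's theorem, we can fix $s$ so that $0$ is a regular value of all these restrictions. Now define
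\[ Z = \{f \leq 0\}, \qquad P_a = Z \cap \pi^{-1}(H_a), \qquad K_{\lambda} = \bigcup_{a \in \Lambda_{\lambda}} P_a. \]

\begin{proof}[Proof of Theorem \ref{thrm:hex}]
Consider a point over a cell $e$, and let $H_{a_1},\dots,H_{a_k}$ be the hexagons containing $e$, so that $k \leq 3$. Near this point,
\[ Z = \{\min_i \phi_{a_i} \leq 0\}, \qquad P_{a_1} = \{\phi_{a_1} \leq 0\} \cap \bigcap_{i > 1} \{\phi_{a_1} - \phi_{a_i} \leq 0\}. \]
The affine functions $\phi_{a_1} - \phi_{a_i}$, $i > 1$, have independent differentials and locally cut out $\pi^{-1}(e)$. If $f$ vanishes at the point, then $d\phi_{a_1}$ is independent of those differentials by the choice of $s$. So $Z$ is a compact domain, and each $P_a$ is a finite disjoint union of compact domains.

By Lemma \ref{lemma:graph}, $\del Z$ is the graph of a function $h$ on $S$, and $\del_t$ points outward through every face. Rounding the corners replaces $h$ by a smooth function. Sliding its graph to $\{t = 0\}$ along the collar lines then gives an ambient isotopy to $B$.

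The $K_{\lambda}$ cover $Z$ and have disjoint interiors, because the hexagons tile the plane. Each $K_{\lambda}$ is a disjoint union of finitely many nonempty sets $P_a$, so it suffices to verify (2) and (3) for one $P_a$. Its interior is the subset of the convex open set $\Omega \cap \pi^{-1}(\Int H_a)$ where $\phi_a < 0$, which is pseudoconvex by (P1). The function $\dist(\pi,H_a)$ is convex, so
\[ \psi_a = \max\bigl(\phi_a,\dist(\pi,H_a)\bigr) \]
is continuous and plurisubharmonic on $\Omega$, and $P_a = \{\psi_a \leq 0\}$. For $0 < \delta < s$, the open sets $\{\psi_a < \delta\}$ lie in $B$ and are pseudoconvex by (P1). As $\delta \rightarrow 0$, they form a neighborhood basis of $P_a$.
\end{proof}

\section{Reimbedding homotopy 4-balls}

We keep the notation of Section \ref{sec:hex}. It remains to enlarge each $K_{\lambda}$, inside $Z$, to a connected pseudoconvex domain.

\subsection{Setup}

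Fix $\lambda$ and put
\[ Y = \{f_{\lambda} \leq 0\}, \qquad U = \{f_{\lambda} < 0\}, \qquad T = \Omega \cap \bigcup_{a \in \Lambda_{\lambda}} \pi^{-1}(D_a). \]
We record three properties of these sets.
\begin{enumerate}
\item[(a)] $K_{\lambda} \subset Y \subset Z$ and $K_{\lambda} \subset T$. This follows from \eqref{eq:local} and $f \leq f_{\lambda}$.
\item[(b)] $U$ is the interior of $Y$ and is connected, by Lemma \ref{lemma:graph}(3).
\item[(c)] On the open set $T$, the function $f_{\lambda}$ is smooth and strictly plurisubharmonic, and $0$ is a regular value. This follows from \eqref{eq:local} and Lemma \ref{lemma:graph}(1) and (2).
\end{enumerate}

\subsection{Proof of main theorem}

\begin{proof}[Proof of Theorem \ref{thrm:main}]
Each of the finitely many components of $K_{\lambda}$ has an interior point, and such a point lies in $U$. By (b), there is a polygonal path in $U$ that meets all of these components. Let $L$ be the union of this path with $K_{\lambda}$. Then $L$ is a connected subset of $Y$. It is a Stein compact by Theorem \ref{thrm:hex}(3) and Lemma \ref{lemma:segment}, applied to one segment at a time.

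Since $L \subset T \cup U$, there is a pseudoconvex open set $W$ with
\[ L \subset W \subset T \cup U. \]
In particular $W \cap \del Y \subset T$, so $W \cap \del Y$ is a smooth hypersurface by (c). Let $\sigma$ be an exhaustion function for $W$ as in (P3). Choose a number $c > \max_L \sigma$ that is a regular value both of $\sigma$ and of its restriction to $W \cap \del Y$. Define $Z_{\lambda}$ to be the component of the compact set $\{\sigma \leq c\} \cap Y$ that contains $L$.

Near a boundary point in $U$, the set $Z_{\lambda}$ is $\{\sigma \leq c\}$. Every other boundary point lies in $T$, and near it $Z_{\lambda}$ is $\{\max(\sigma - c, f_{\lambda}) \leq 0\}$. By the choice of $c$, it follows that $Z_{\lambda}$ is a compact domain. In both cases its interior is locally the negative set of a continuous plurisubharmonic function, so $Z_{\lambda}$ is pseudoconvex by (P1) and (P2).

Finally, $K_{\lambda} \subset Z_{\lambda} \subset Z$ for $\lambda = 1,2,3$. The $K_{\lambda}$ cover $Z$, and therefore $Z = Z_1 \cup Z_2 \cup Z_3$. By Theorem \ref{thrm:hex}, rounding the corners of $Z$ gives a domain ambient isotopic to $B$.
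\end{proof}

Theorem \ref{thrm:LC} is the case in which $B$ is a homotopy 4-ball.

\end{document}
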